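\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\title{Constant mean curvature foliations \\ by graphs over conformal infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\frakc}{{\mathfrak c}}
\newcommand{\olg}{\overline{g}}
\newcommand{\olh}{\overline{h}}
\newcommand{\olH}{\overline{H}}
\newcommand{\olS}{\overline{S}}
\newcommand{\olM}{\overline{M}}
\newcommand{\Ric}{\mathrm{Ric}}

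\begin{document}

\maketitle

\begin{abstract}
Mazzeo and Pacard showed that nondegenerate solutions of a Yamabe-type equation on the boundary of an
asymptotically hyperbolic manifold give rise to constant mean curvature foliations near infinity, and that
in the negative case there is exactly one such foliation. We give a short proof of this theorem, in all
dimensions and under the original regularity hypothesis. The mean curvature of a graph over the boundary
is a differential operator which stays regular as the graph collapses onto the boundary, and the
Yamabe-type operator is the quadratic term of its Taylor expansion there. One application of the
implicit function theorem then produces the leaves and shows that they foliate. The argument also applies
to the $\sigma_k$ curvatures.
\end{abstract}

\section{Introduction}
An end of a complete Riemannian manifold can sometimes be swept out by compact hypersurfaces of constant mean
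curvature (CMC). When this can be done in only one way, the end acquires a canonical radial coordinate.
Huisken and Yau \cite{HY} found such foliations in asymptotically flat manifolds of positive mass. For metrics
asymptotic to AdS-Schwarzschild space they were constructed by Rigger \cite{Ri}, and Neves and Tian
\cite{NT1}, \cite{NT2} proved uniqueness and allowed more general asymptotics. Earlier, Labourie \cite{La}
had foliated the ends of convex cocompact hyperbolic three-manifolds by surfaces of constant Gauss curvature.
The theory for general conformally compact metrics is due to Mazzeo and Pacard \cite{MP}. The purpose of this
note is to give a simpler proof of their main theorem.

Let $M$ be the interior of a smooth compact manifold with boundary $\olM$, of dimension $n+1$ with $n \geq 2$,
and let $\rho$ be a smooth boundary defining function. Throughout, $g$ is an asymptotically hyperbolic metric
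on $M$, by which we mean that $\olg = \rho^2 g$ extends to a $\calC^{3,\alpha}$ metric on $\olM$ and that
$|d\rho|_{\olg} = 1$ on the boundary. Each end is treated separately, so we fix a connected component $Y$ of
the boundary. Let $\olh$ be the metric which $\olg$ induces on $Y$, and $\frakc(g)$ its conformal class.
By Graham and Lee \cite{GL}, each $\calC^{3,\alpha}$ metric $h_0 \in \frakc(g)$ determines a defining function
$x$ for which, near $Y$,
\begin{equation}
g = \frac{dx^2 + h(x)}{x^2}, \qquad h(x) = h_0 + h_1 x + h_2 x^2 + o(x^2).
\label{eq:nf}
\end{equation}
The first form of the theorem concerns metrics whose expansion begins like that of a Poincar\'e-Einstein metric.

\begin{theorem}[{\cite[Theorem 1.1]{MP}}]
Suppose that $n \geq 3$, that $h_1 = 0$, and that $-h_2$ is the Schouten tensor of $h_0$.
\begin{enumerate}
\item[(i)] If the Yamabe invariant of $\frakc(g)$ is negative, there is one and only one CMC foliation near infinity.
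\item[(ii)] If it is positive, every metric of constant scalar curvature in $\frakc(g)$ at which the linearized
Yamabe equation is invertible gives rise to a CMC foliation near infinity. Metrics which are not constant
multiples of one another give distinct foliations.
\end{enumerate}
\label{th:PE}
\end{theorem}

To state the general form, set
\[
\kappa_1 = \tfrac12 \tr_{h_0} h_1, \qquad \kappa_2 = \tr_{h_0} h_2 - \tfrac12 |h_1|^2_{h_0},
\]
and consider, for a constant $c$, the equation
\begin{equation}
\calY(\phi) := e^{-2\phi}\Big(\kappa_2 + \Delta_{h_0}\phi + \frac{n-2}{2}\,|d\phi|^2_{h_0}\Big) = c .
\label{eq:Y}
\end{equation}
A solution $\phi \in \calC^{2,\alpha}(Y)$ is {\em nondegenerate} if the linearization
\begin{equation}
D\calY(\phi) = \Delta_{e^{2\phi}h_0} - 2c
\label{eq:lin}
\end{equation}
is invertible. When $n \geq 3$, the sign of the {\em generalized boundary Yamabe invariant} of $g$ is the sign of
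the least eigenvalue of $\mathbb L = -(\Delta_{h_0} + \frac{n-2}{2}\kappa_2)$. When $n = 2$, it is the sign of
$-\int_Y \kappa_2 \, dV_{h_0}$.

\begin{theorem}[{\cite[Theorem 1.2]{MP}}]
Suppose that $n \geq 2$ and $\kappa_1 \equiv 0$.
\begin{enumerate}
\item[(i)] If the generalized boundary Yamabe invariant of $g$ is negative, there is one and only one CMC
foliation near infinity.
\item[(ii)] Every nondegenerate solution of (\ref{eq:Y}) gives rise to a CMC foliation near infinity.
For a given $c$, the foliations coming from two different solutions have no leaf in common near infinity.
\end{enumerate}
\label{th:main}
\end{theorem}

Part (ii) is stated in \cite{MP} for positive invariant, but the sign plays no role in it. The proof shows in
addition that the foliations are $\calC^1$ up to the boundary. The case $\kappa_1 \neq 0$, which is the subject
of a separate theorem in \cite{MP}, is not considered here.

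Mazzeo and Pacard look for the leaves among the level sets of the defining functions associated to the metrics
$e^{2\phi}h_0$. The unknown $\phi$ then enters through the solution of a Hamilton-Jacobi equation, and the mean
curvature is a nonlocal function of it. Their proof therefore involves a study of the Hamilton-Jacobi solution
operator on H\"older spaces, a computation of how the second fundamental form changes with $\phi$, and the
linearization of the resulting composite map. A further argument, different for the two signs of $c$, shows
that the hypersurfaces foliate.

These steps can be dropped if one regards $Y$ itself as a hypersurface of mean curvature $n$ and perturbs it.
In the upper half-space, for example, the graph $\{\rho = f(y)\}$ has mean curvature
\[
H = \frac{n}{W} + f \operatorname{div}\frac{\nabla f}{W}, \qquad W = \sqrt{1+|\nabla f|^2}.
\]
This is regular at $f = 0$. The quadratic part of $n - H$ is $-f\Delta f + \frac n2 |\nabla f|^2$, which equals
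$\calY(\phi)$ when $f = e^{-\phi}$. We show that the same thing happens in any smooth collar whenever
$\kappa_1 \equiv 0$. The implicit function theorem then yields CMC graphs $\rho = \e u_\e(y)$, with $u_0 > 0$ and
$u_\e$ continuously differentiable through $\e = 0$. They foliate because $\del_\e(\e u_\e) = u_0$ at $\e = 0$.
In the negative case, (\ref{eq:Y}) is solved using two explicit barriers, which replace the subcritical
approximation of \cite{MP} and also cover $n = 2$.

Equation (\ref{eq:Y}), the plan of perturbing its nondegenerate solutions, and the comparison argument for
uniqueness all come from \cite{MP}. The barrier argument follows Kazdan and Warner \cite{KW1}, \cite{KW2}.
Graphs have been used before in special ends, for instance near AdS-Schwarzschild space in \cite{NT1} and
\cite{Am}. The closest work of this kind is by Gaia, Mazzeo and Miranda \cite{GMM}. They construct CMC
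hypersurfaces in certain Schottky quotients of hyperbolic space as graphs over the conformal boundary, using the
explicit normal form of those metrics and the conformal change of the shape operator. For quasi-Fuchsian
manifolds, Quinn \cite{Q} applied the implicit function theorem to the explicit curvature formulas for Epstein
surfaces (see also \cite{CMS}), and he deduced the foliation property from a $\calC^1$ extension to the boundary,
as we do. What is added here is the expansion in \S 4, which needs neither explicit formulas for the metric nor
adapted coordinates, and so gives the whole theorem with no loss of regularity.

Conventions are fixed in \S 2, and uniqueness is proved in \S 3. The mean curvature of a graph is expanded in
\S 4, and both theorems are deduced in \S 5. Finally, \S 6 treats the $\sigma_k$ curvatures and quasi-Fuchsian
manifolds.

\section{Collars at infinity}
We describe the coordinates in which we work, and recall what is needed to interpret $\kappa_1$ and $\kappa_2$.
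The shape operator of a hypersurface in $(M,g)$ is $S = \nabla N$, where the unit normal $N$ points towards $Y$,
and its mean curvature is $H = \tr S$.

\subsubsection*{A smooth collar}
Identify a neighbourhood of $Y$ smoothly with $[0,\delta) \times Y$, with $\rho$ as first coordinate. The field
$\del_\rho$ need not be orthogonal to $Y$. Decreasing $\delta$ if necessary, extend $\olg$ in any way to a
$\calC^{3,\alpha}$ metric on $(-\delta,\delta) \times Y$. All graphs are taken in this collar.

\subsubsection*{The normal form}
The metric $h_0 = e^{2\omega_0}\olh$ is fixed once and for all. The defining function in (\ref{eq:nf}) is
$x = e^{\omega}\rho$, where
\[
2\langle d\rho, d\omega\rangle_{\olg} + \rho\,|d\omega|^2_{\olg} = \rho^{-1}\big(1 - |d\rho|^2_{\olg}\big),
\qquad \omega|_Y = \omega_0 .
\]
This is a noncharacteristic first order problem with $\calC^2$ coefficients and data, so by the classical method
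of characteristics $\omega$ is $\calC^2$ up to $Y$; see \cite{GL} and the proof of \cite[Lemma 5.1]{Lee}. The
family $h(x)$ is given by Jacobi fields of the $\calC^2$ metric $x^2 g$, so it is $\calC^2$ in $x$. Since
$N = -x\del_x$ on the level sets of $x$, these satisfy
\begin{equation}
S = I - \tfrac12\, x\, h^{-1}\del_x h, \qquad H = n - \kappa_1 x - \kappa_2 x^2 + o(x^2).
\label{eq:level}
\end{equation}
The normal form serves only to translate the hypotheses of the theorems into the smooth collar.

\section{Monotone foliations}
\begin{definition}
A CMC foliation near infinity is a foliation $\{\Sigma_\tau\}$, $0 < \tau < \tau_0$, of a deleted neighbourhood of
$Y$ by compact connected $\calC^2$ hypersurfaces of constant mean curvature, such that $\Sigma_\tau \to Y$ as
$\tau \to 0$. Two such foliations are identified if they have the same leaves near $Y$.
\end{definition}
The index $\tau$ is a transverse coordinate. We use only that, as a function on the foliated region, it is
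continuous and has no local extremum.

\begin{proposition}
Let $(t,y) \in [0,t_0) \times Y$ be $\calC^1$ collar coordinates whose level sets $\Sigma_t$, $t > 0$, form a CMC
foliation. If the mean curvature $H(t)$ of $\Sigma_t$ is strictly decreasing in $t$, then there is no other CMC
foliation near infinity.
\label{pr:uniq}
\end{proposition}
\begin{proof}
Let $\{\Sigma'_\tau\}$ be any CMC foliation near infinity, and shrink $\calU = \{0 < t < t_0\}$ so that it lies in
the region foliated by the $\Sigma'_\tau$. For small $\tau$ the leaf $\Sigma' = \Sigma'_\tau$ is contained in $\calU$.
Let $t_- \leq t_+$ be the minimum and maximum of $t$ on $\Sigma'$, attained at points $z_-$ and $z_+$.

Every loop in $\calU$ can be pushed into $\{t < t_-\}$, so its intersection number with $\Sigma'$ vanishes mod $2$.
Hence $\Sigma'$ divides $\calU$ into two components. Neither is relatively compact, since otherwise $\tau$, which is
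constant on its boundary, would have a local extremum. Thus one component contains $\{t < t_-\}$ and the other
contains $\{t > t_+\}$. Orient $\Sigma'$ by the normal pointing into the first.

At $z_\pm$ the hypersurfaces $\Sigma'$ and $\Sigma_{t_\pm}$ are then tangent and have the same normal. Since
$t_- \leq t \leq t_+$ on $\Sigma'$, their shape operators satisfy
\begin{equation}
S' \geq S \ \ \mbox{at } z_-, \qquad S' \leq S \ \ \mbox{at } z_+ .
\label{eq:touch}
\end{equation}
Taking traces gives $H(t_-) \leq H' \leq H(t_+)$. This forces $t_- = t_+$, so $\Sigma'_\tau = \Sigma_{t(\tau)}$ for some
$t(\tau)$. As $t(\tau)$ is continuous and tends to $0$ with $\tau$, it takes all small positive values.
\end{proof}

\section{The mean curvature of a graph}
We first expand the mean curvature with two undetermined coefficients, and then find these by testing the
expansion on the level sets of $x$.

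\subsubsection*{Expansion at the boundary}
Let $u \in \calC^2(Y)$ be positive and let $\e$ be small, of either sign. Identify the graph $\{\rho = \e u(y)\}$
with $Y$ by projection. With respect to $\olg$, let $\gamma$ be its induced metric, $\nu$ its unit normal with
$d\rho(\nu) > 0$, $\olS = \overline{\nabla}\nu$ its shape operator, and $\olH = \tr \olS$. When $\e > 0$ we have
$N = -\rho\nu$, and the conformal change formula for the shape operator reads
\begin{equation}
S = d\rho(\nu)\, I - \e u\, \olS, \qquad H = n\, d\rho(\nu) - \e u\, \olH .
\label{eq:conf}
\end{equation}
The right hand sides involve only $\olg$, and we take them as the definition of $S$ and $H$ when $\e \leq 0$.

Say that a differential expression in $u$ is {\em of class} $\calC^{k,\alpha}$ if, in local coordinates on $Y$, it is
a polynomial in the second derivatives of $u$ whose coefficients are locally $\calC^{k,\alpha}$ functions of the
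finitely many variables $(\e,y,u,du)$, on the region $|\e u| < \delta$.

\begin{proposition}
There are continuous functions $a$, $b$ on $Y$ and an expression $G$ of class $\calC^{1,\alpha}$ such that
\begin{equation}
n - H = \e\, a u + \e^2\, G(\e,u), \qquad G(0,u) = -u\,\Delta_{\olh} u + \frac n2\, |du|^2_{\olh} + b\, u^2 .
\label{eq:exp}
\end{equation}
\label{pr:exp}
\end{proposition}
\begin{proof}
The normal $\nu$ is a smooth function of $\e\, du$ and $\olg(\e u,y)$, so $d\rho(\nu)$ is of class $\calC^{3,\alpha}$.
The operator $\olS$ is affine in the second derivatives of $\e u$, and involves in addition only the first
derivatives of $\olg$, so it is of class $\calC^{2,\alpha}$. Apply Taylor's formula in $\e$ with integral remainder,
taking the remainder of order two for $d\rho(\nu)$ and of order one for $\olH$. Both remainders enter
(\ref{eq:conf}) as $\e^2$ times an expression of class $\calC^{1,\alpha}$. It remains to find the Taylor
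coefficients. These depend only on the $2$-jet of $u$, so we may suppose that $u$ is smooth.

The restriction of $\rho$ to the graph is $\e u$. Splitting $d\rho$ into normal and tangential parts therefore gives
\[
d\rho(\nu)^2 = |d\rho|^2_{\olg} - \e^2 |du|^2_{\gamma}.
\]
Write $|d\rho|_{\olg} = 1 + p_1(y)\rho + p_2(y)\rho^2 + \calO(\rho^3)$. Since $\gamma = \olh + \calO(\e)$,
\begin{equation}
d\rho(\nu) = 1 + \e\, p_1 u + \e^2 \big(p_2 u^2 - \tfrac12 |du|^2_{\olh}\big) + \calO(\e^3).
\label{eq:angle}
\end{equation}

Along $Y$ we have $\nu = \overline{\nabla}\rho$, so $\del_\rho = \nu + T$ with $T$ tangent to $Y$. The graphs thus form
a variation of $Y$ with velocity $u\nu + uT$. Let $\olS_0$ and $\olH_0$ be the shape operator and mean curvature of
$Y$ for $\olg$. The first variation formula for the mean curvature gives
\begin{equation}
\olH = \olH_0 + \e\,(q u - \Delta_{\olh} u) + \calO(\e^2), \qquad
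q = d\olH_0(T) - |\olS_0|^2 - \Ric_{\olg}(\nu,\nu).
\label{eq:var}
\end{equation}
Inserting (\ref{eq:angle}) and (\ref{eq:var}) into (\ref{eq:conf}) yields (\ref{eq:exp}), with $a = \olH_0 - np_1$ and
$b = q - np_2$.
\end{proof}

\subsubsection*{The Yamabe-type operator}
For $\phi \in \calC^2(Y)$, let $\Sigma(\e,\phi)$ be the graph $\{\rho = \e\, e^{-\omega_0-\phi}\}$, and set
\[
\calN(\e,\phi) = G(\e, e^{-\omega_0-\phi}).
\]
Since $\omega_0 \in \calC^{3,\alpha}(Y)$, this is an expression of class $\calC^{1,\alpha}$ in $\phi$.

\begin{proposition}
If $\kappa_1 \equiv 0$, then $\Sigma(\e,\phi)$ has mean curvature $n - \e^2 \calN(\e,\phi)$, and
$\calN(0,\phi) = \calY(\phi)$.
\label{pr:N}
\end{proposition}
\begin{proof}
The level set $\{x = \e\}$ is the graph of $\e v_\e$, where $v = v_\e(y)$ solves $v\, e^{\omega(\e v,y)} = 1$. Since
$\omega$ is $\calC^2$, the finite dimensional implicit function theorem shows that $v_\e \to e^{-\omega_0}$ in
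$\calC^2(Y)$. Compare (\ref{eq:level}) with (\ref{eq:exp}) for $u = v_\e$, at points of $\{x = \e\}$ tending to a given
point of $Y$. Dividing by $\e$ gives $a\, e^{-\omega_0} = \kappa_1$. Hence $a \equiv 0$, which is the first assertion.
Dividing now by $\e^2$ gives
\begin{equation}
G(0,e^{-\omega_0}) = \kappa_2 .
\label{eq:k2}
\end{equation}
By (\ref{eq:exp}), for any function $\psi$,
\[
G(0,e^{-\psi}) = e^{-2\psi}\Big(b + \Delta_{\olh}\psi + \frac{n-2}{2}\,|d\psi|^2_{\olh}\Big).
\]
Take $\psi = \omega_0 + \phi$ and expand the square. By (\ref{eq:k2}) and the identity
$\Delta_{h_0}\phi = e^{-2\omega_0}(\Delta_{\olh}\phi + (n-2)\langle d\omega_0,d\phi\rangle_{\olh})$, the result is $\calY(\phi)$.
\end{proof}

\section{Construction of the foliations}
Assume from now on that $\kappa_1 \equiv 0$, and fix $0 < \beta < \alpha$.

\subsubsection*{Nondegenerate solutions}
\begin{lemma}
An expression of class $\calC^{1,\alpha}$ in $\phi$, such as $\calN$, defines a $\calC^1$ map from a neighbourhood of
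$\{0\} \times \calC^{2,\beta}(Y)$ in $\RR \times \calC^{2,\beta}(Y)$ to $\calC^{0,\beta}(Y)$.
\label{le:C1}
\end{lemma}
\begin{proof}
Since $\calC^{0,\beta}$ is a Banach algebra, it suffices to treat a single coefficient $K$ in a coordinate ball.
Suppose first that $K$ is only $\calC^{0,\alpha}$. The map $(\e,\phi) \mapsto K(\e,\cdot,\phi,d\phi)$ is continuous into
$\calC^0$, and it is locally bounded in $\calC^{0,\alpha}$ because $\phi$ and $d\phi$ are Lipschitz. By interpolation it
is continuous into $\calC^{0,\beta}$. If $K$ is $\calC^{1,\alpha}$, this applies to $DK$, and the identity
$K(z+\zeta) - K(z) = \int_0^1 DK(z+s\zeta)\,\zeta\, ds$ shows that the map is $\calC^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Let $\phi$ be a nondegenerate solution of (\ref{eq:Y}). By Proposition \ref{pr:N}, $\calN(0,\phi) = c$ and
$D_\phi\calN(0,\phi)$ is the operator (\ref{eq:lin}). This has trivial kernel, so by Schauder theory it is an
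isomorphism $\calC^{2,\beta}(Y) \to \calC^{0,\beta}(Y)$. The implicit function theorem gives a $\calC^1$ curve
$\e \mapsto \phi_\e \in \calC^{2,\beta}(Y)$, defined for $|\e|$ small, with
\[
\phi_0 = \phi, \qquad \calN(\e,\phi_\e) = c .
\]
For $\e > 0$ the hypersurface $\Sigma(\e,\phi_\e)$ has constant mean curvature $n - c\,\e^2$. Its height
\[
f(\e,y) = \e\, e^{-\omega_0(y) - \phi_\e(y)}
\]
is a $\calC^1$ function with $f(0,\cdot) = 0$ and $\del_\e f(0,\cdot) > 0$. Since $Y$ is compact, $\del_\e f > 0$ on
$[0,\e_0) \times Y$ for some $\e_0 > 0$. Hence $(\e,y) \mapsto (f(\e,y),y)$ is a $\calC^1$ diffeomorphism of this set
onto a neighbourhood of $Y$ in $\olM$, and the $\Sigma(\e,\phi_\e)$ form a CMC foliation near infinity.

Let $\phi'$ be another nondegenerate solution, with constant $c'$. Suppose that the two foliations have common
leaves $\Sigma(\e_j,\phi_{\e_j}) = \Sigma(\e_j',\phi'_{\e'_j})$ with $\e_j, \e'_j \to 0$. Then each
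$\phi'_{\e'_j} - \phi_{\e_j}$ is constant, so in the limit $\phi' = \phi + s$ for a constant $s$, and $c' = e^{-2s}c$.
Now $c \neq 0$, since otherwise (\ref{eq:lin}) would annihilate the constants. Thus $c' = c$ implies $\phi' = \phi$.
\end{proof}

If $g$ is smooth in $M$, then so is the foliation: the leaves are smooth by elliptic regularity, and near each
$\e > 0$ the implicit function theorem applies to the height function in every $\calC^{k,\beta}(Y)$, $k \geq 2$.

\subsubsection*{The negative case}
We use the method of sub- and supersolutions \cite{KW1}, \cite{KW2} in the following form. Let $F$ be a $\calC^1$
function on $Y \times J$, where $J$ is an open interval, and let $w_- \leq w_+$ be $\calC^2$ functions $Y \to J$ with
\[
\Delta_{h_0} w_- \geq F(\cdot,w_-), \qquad \Delta_{h_0} w_+ \leq F(\cdot,w_+).
\]
Then $\Delta_{h_0} w = F(\cdot,w)$ has a $\calC^{2,\alpha}$ solution with $w_- \leq w \leq w_+$. Indeed, choose
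$\Lambda > 0$ so that $\Lambda w - F(y,w)$ is increasing in $w$ on $[\min w_-,\max w_+]$. By the maximum principle, the
iterates $(\Lambda - \Delta_{h_0})w_{j+1} = \Lambda w_j - F(\cdot,w_j)$, starting from $w_-$, increase and stay below $w_+$.
By the $L^p$ and Schauder estimates they converge to a solution.

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
We first find a function $\psi$ with $\calY(\psi) > 0$. If $n = 2$, choose $\psi$ so that $\kappa_2 + \Delta_{h_0}\psi$
equals the mean value of $\kappa_2$, which is positive by hypothesis. If $n \geq 3$, put $m = \frac{n-2}{2}$ and note that
\[
-\mathbb L\, e^{m\phi} = m\, e^{(m+2)\phi}\, \calY(\phi).
\]
Since the least eigenvalue of $\mathbb L$ is negative, we may take $e^{m\psi}$ to be a positive first eigenfunction.

For constant $s$ we have $\calY(\psi + s) = e^{-2s}\calY(\psi)$. Therefore, when $s$ is large,
\[
\calY(\psi - s) \geq 1 \geq \calY(\psi + s).
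\]
The equation $\calY(\phi) = 1$ has the form $\Delta_{h_0} w = F(\cdot,w)$, where
\[
\begin{array}{lll}
w = \phi, & F = e^{2w} - \kappa_2, & \mbox{if } n = 2, \\[1mm]
w = e^{m\phi}, \quad & F = m\big(w^{\frac{n+2}{n-2}} - \kappa_2 w\big), \quad & \mbox{if } n \geq 3.
\end{array}
\]
Here $F$ is $\calC^1$, because $\kappa_2 \in \calC^{1,\alpha}(Y)$ by (\ref{eq:k2}). The two inequalities say that $\psi - s$
and $\psi + s$ correspond to a subsolution $w_-$ and a supersolution $w_+ \geq w_-$. Hence $\calY(\phi) = 1$ has a
solution. It is nondegenerate, since $\Delta_{e^{2\phi}h_0} - 2$ is invertible.

The construction of part (ii) now gives a $\calC^1$ collar whose level sets have mean curvature $n - \e^2$. This is
strictly decreasing in $\e$, so the foliation is unique by Proposition \ref{pr:uniq}.
\end{proof}

\subsubsection*{The Poincar\'e-Einstein expansion}
Under the hypotheses of Theorem \ref{th:PE}, $\kappa_1 = 0$ and $\kappa_2 = -R_{h_0}/(2(n-1))$, where $R$ denotes scalar
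curvature. Thus $\mathbb L$ is the conformal Laplacian and
\[
\calY(\phi) = -\frac{R_{e^{2\phi}h_0}}{2(n-1)},
\]
so that (\ref{eq:Y}) is the Yamabe equation. We saw above that two solutions give the same foliation only if they
differ by a constant. Theorem \ref{th:PE} therefore follows from Theorem \ref{th:main}.

\section{The $\sigma_k$ curvatures}
The results of \cite[\S 6]{MP} on the elementary symmetric functions $\sigma_k(S)$ of the principal curvatures come
from the same expansion.

\begin{theorem}
If $h_1 = 0$ and $1 \leq k \leq n$, then Theorem \ref{th:main} holds for foliations whose leaves have constant
$\sigma_k(S)$.
\label{th:sk}
\end{theorem}
\begin{proof}
Apply Taylor's formula, as in Proposition \ref{pr:exp}, to the first identity in (\ref{eq:conf}). This gives
$I - S = \e u A + \e^2 B$, where $A = \olS_0 - p_1 I$ is self-adjoint and independent of $u$, and $B$ is of class
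$\calC^{1,\alpha}$. By (\ref{eq:level}), the principal curvatures of $\{x = \e\}$ are $1 + \calO(\e^2)$, so $A = 0$.
On $\Sigma(\e,\phi)$ we therefore have
\[
\sigma_k(S) = \sigma_k(I - \e^2 B) = \binom nk - \binom{n-1}{k-1}\, \e^2\, \calN_k(\e,\phi),
\]
where $\calN_k$ differs from $\tr B = \calN$ by $\e^2$ times a polynomial in $\e$ and the entries of $B$. Thus $\calN_k$
is of class $\calC^{1,\alpha}$ and $\calN_k(0,\cdot) = \calY$. These are the only properties of $\calN$ which were used to
construct and to distinguish the foliations.

For uniqueness, let $\Gamma_k$ be the component of $\{\sigma_k > 0\}$, in the space of symmetric matrices, which contains
the positive definite ones. If $E \in \Gamma_k$ and $E' \geq E$, then $\sigma_k(E') \geq \sigma_k(E)$; see
\cite[\S 1]{CNS}. The leaves just constructed have $S > 0$ when $\e$ is small. By (\ref{eq:touch}), a competing leaf has
$S' > 0$ at $z_-$. As it is connected and $\sigma_k(S')$ is constant, $S' \in \Gamma_k$ everywhere on it. We may therefore
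apply $\sigma_k$ to both inequalities in (\ref{eq:touch}), and conclude as in Proposition \ref{pr:uniq}.
\end{proof}

\begin{corollary}
Each end of a quasi-Fuchsian three-manifold has exactly one foliation near infinity by compact surfaces of
constant Gauss curvature.
\end{corollary}
\begin{proof}
For a hyperbolic metric with $n = 2$, the Einstein equation gives $h_1 = 0$ and $\kappa_2 = -\frac12 R_{h_0}$; see \cite{FG}.
Hence $-\int_Y \kappa_2\, dV_{h_0} = 2\pi\chi(Y) < 0$. The Gauss curvature of a surface is $\sigma_2(S) - 1$, so
Theorem \ref{th:sk} applies with $k = 2$.
\end{proof}

\end{document}
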